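\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Tur\'an's theorem fails for Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weigel asked whether a Koszul algebra of global dimension $d$ with $n$ generators has at most
$\frac{d-1}{2d}n^2$ relations. This would extend Tur\'an's theorem on graphs, and it is known
to hold for $d\le 2$. We show that the answer is negative for every $d\ge3$ and over every field.
The basic counterexample has global dimension $3$, with $15$ generators and $76$ relations.
\end{abstract}

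\maketitle

\section{Introduction}

This note concerns the number of relations of a Koszul algebra of finite global dimension.
All algebras are associative, connected graded and finitely generated over a field $k$, which is arbitrary.
We put $\beta_i(A)=\dim\Tor_i^A(k,k)$, so that $\beta_1$ counts the generators of $A$ and $\beta_2$ its relations.
Weigel~\cite[Question~2]{we} asked whether every Koszul algebra of global dimension $d$ satisfies
\begin{equation}\label{turan}
   \beta_2\le \frac{d-1}{2d}\,\beta_1^2 .
\end{equation}
Take the algebra generated by the vertices of a graph, in which adjacent vertices commute. Its global dimension
is the size of a largest clique, and (\ref{turan}) is Tur\'an's bound for the number of edges.

Our aim is to answer this question. The partial results have been positive.
Weigel proved (\ref{turan}) for $d\le2$ \cite[Corollary~2.12]{we}, and Blumer~\cite{bl} studied it
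for Koszul Lie algebras. If we write $\sum_i\beta_it^i=\prod_{i=1}^d(1+\lambda_it)$, then
(\ref{turan}) becomes $(\sum\lambda_i)^2\le d\sum\lambda_i^2$, so it holds whenever the $\lambda_i$ are real.
It also holds for all algebras with a quadratic Gr\"obner basis (see Lemma~\ref{l-block}).
Another property of such algebras, the bound $d\le\beta_1$, was shown by Iyudu and Shkarin~\cite{is} to fail for
Koszul algebras, but their example satisfies~(\ref{turan}).

A counterexample therefore has to be proved Koszul without a quadratic Gr\"obner basis.
Our argument for this resembles Piontkovski's proof~\cite{pi} that the algebras $Q_n$ of pseudo-roots are Koszul.
There a filtration replaces $Q_n$ by an algebra in which each relation is a generator multiplied by a linear form.
The right ideals generated by the generators are then independent, the Koszul complex splits accordingly,
and its summands are handled by induction. We start from an algebra $C$ with relations of this shape.
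Its associated graded algebra is monomial, so $C$ itself obeys (\ref{turan}).
However, the lower terms of its relations allow us to adjoin new generators with more relations
than a monomial algebra would admit. The result is

\begin{theorem}\label{main}
Over every field there is a Koszul algebra $A$ of global dimension $3$ with
$$
   \sum_i\beta_i(A)\,t^i=1+15t+76t^2+148t^3 .
$$
In particular, $\beta_2=76>75=\beta_1^2/3$.
\end{theorem}

Tensor products give counterexamples in all the dimensions not covered by Weigel's result.

\begin{cor}\label{c-d}
For every $d\ge3$ there is a Koszul algebra of global dimension $d$ with
$$
   \beta_1=5d,\qquad \beta_2=\frac{d-1}{2d}\,\beta_1^2+\Big\lfloor\frac d3\Big\rfloor .
$$
Thus (\ref{turan}) holds for all Koszul algebras of global dimension $d\ge1$ if and only if $d\le2$.
\end{cor}

There is also a probabilistic consequence. Polishchuk and Positselski~\cite[Chapter~7]{pp} attach to a Koszul algebra
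a stationary one-dependent sequence $(\xi_i)$ of random zeros and ones. With a suitable naming of the two values, it satisfies
\begin{equation}\label{process}
   \mathbb P(\xi_1=\dots=\xi_m=1)=\beta_{m+1}/\beta_1^{m+1}.
\end{equation}
A sequence is a \emph{two-block factor} if it has the form $\xi_i=f(u_i,u_{i+1})$, with $f$ measurable and the $u_i$ independent and
identically distributed. One-dependent sequences that are not two-block factors were constructed by
Aaronson, Gilat, Keane and de Valk~\cite{agkv}. Their examples, like ours, never have three ones in a row.

\begin{cor}\label{c-block}
The sequence attached to $A$ is not a two-block factor. If $A(t)$ is the Hilbert series of $A$ and $N\ge1$ is an integer,
then $A(Nt)$ is not the Hilbert series of any algebra with a quadratic Gr\"obner basis.
\end{cor}

\section{Koszulity}

We use the following conventions; see \cite{pp} for background. A graded module generated in degree $m$ has a
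\emph{linear resolution} if the $i$th term of its minimal free resolution is generated in degree $m+i$.
An algebra is \emph{Koszul} if the trivial module has a linear resolution. Its global dimension is the largest $i$ with $\beta_i\neq0$,
and its Hilbert series is $1/\sum_i\beta_i(-t)^i$.
Tensor products are over $k$, angle brackets denote linear spans, and $C_+$ is the augmentation ideal of an algebra $C$.

\subsection{The algebras $C$ and $A$}

Let $V$ be the vector space with the basis
$$
   Z=\{a_1,a_2,a_3,a_4,\ b_1,b_2,b_3,b_4,\ x_1,x_2,x_3\}.
$$
To each letter $z\in Z$ we assign a subspace $U_z\subset V$:
\begin{align*}
   U_{a_j}&=0,\\
   U_{b_j}&=\la a_i\ (i\ne j),\ x_1,\ x_2,\ x_3\ra,\\
   U_{x_1}&=\la a_1,\ a_2,\ a_3,\ a_4\ra,\\
   U_{x_2}&=\la a_1+x_2,\ a_2+x_3,\ a_3,\ a_4\ra,\\
   U_{x_3}&=\la a_1,\ a_2,\ a_3+x_2,\ a_4+x_3\ra .
\end{align*}
The algebra $C$ is generated by $V$ with the $24+12=36$ relations
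$$
   zu=0\qquad(z\in Z,\ u\in U_z).
$$
We need two more subspaces of $V$, both of dimension $5$:
\begin{align*}
   U&=\la a_1,a_2,a_3,a_4,s\ra, & s&=b_1+b_2+b_3+b_4+x_1+x_2+x_3,\\
   W&=\la b_1,b_2,b_3,b_4,w\ra, & w&=a_1+a_2+a_3+a_4+x_1 .
\end{align*}
Let $Y=\la y_1,y_2,y_3,y_4\ra$. The algebra $A$ is generated by $V\oplus Y$. Its relations are those of $C$
together with the $40$ relations
$$
   y_iU=0,\qquad Wy_i=0\qquad(1\le i\le4).
$$

The subspaces have been chosen to have the following properties.

\begin{lemma}\label{l-lin}
{\rm(a)} $W\cap U_z=0$ for every $z\in Z$.

{\rm(b)} $W\cap U=0$.

{\rm(c)} The spaces $U_{x_1},U_{x_2},U_{x_3}$ have zero intersection in $V$, and their images have zero intersection in $V/W$.
\end{lemma}

\begin{proof}
Write an element of $W$ as $v=cw+b$, with $c\in k$ and $b\in\la b_1,\dots,b_4\ra$.

If $v\in U_z$, then $b=0$, because the elements of $U_z$ do not involve the letters $b_i$.
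To see that $c=0$, look at the coefficient of $a_j$ if $z=b_j$, and at the coefficient of $x_1$ otherwise. This gives (a).

If $v\in U$, then $v\in\la a_1,\dots,a_4\ra$, because $v$ does not involve $x_2$. The coefficients of $x_1$ and of the $b_i$
now give $c=0$ and $b=0$. This gives (b).

The three spaces in (c) lie in $\la a_1,\dots,a_4,x_2,x_3\ra$, which is a complement to $W$. So it is enough to prove the
first assertion. It follows from $U_{x_1}\cap U_{x_2}=\la a_3,a_4\ra$ and $U_{x_1}\cap U_{x_3}=\la a_1,a_2\ra$.
\end{proof}

\subsection{Right ideals of $C$}

Consider the left $C$-module $L=C/CW$. We will split elements of $C$ and $L$ according to their first letter,
as is done for $\gr Q_n$ in~\cite{pi}.

\begin{lemma}\label{l-first}
Let $M=C$ and $n\ge0$, or let $M=L$ and $n\ge1$. Then
$$
   M_{n+1}=\bigoplus_{z\in Z}zM_n .
$$
For $f\in M_n$ we have $zf=0$ if and only if $f\in U_zM_{n-1}$, where $M_{-1}=0$.
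\end{lemma}

\begin{proof}
By the form of the relations,
$$
   C_{n+1}=(V\otimes C_n)\Big/\sum_z z\otimes U_zC_{n-1}=\bigoplus_z z\otimes\big(C_n/U_zC_{n-1}\big).
$$
For $n\ge1$, the subspace $C_nW\subset C_{n+1}$ is the image of $V\otimes C_{n-1}W$. Factoring it out gives
the same formula with $L$ in place of $C$.
\end{proof}

In terms of right modules, the lemma says that
\begin{equation}\label{ideals}
   C_+=\bigoplus_{z\in Z}zC,\qquad zC\simeq (C/U_zC)(-1).
\end{equation}
In particular, each $a_jC$ is free.

Filter $C$ by giving the letters $a_j$ weight $1$ and all other letters weight $0$. The leading parts of the
elements of $U_z$ span a coordinate subspace. Let $S_z$ be the set of letters outside this subspace, that is,
$$
   S_{a_j}=Z,\qquad S_{b_j}=\{a_j,b_1,\dots,b_4\},\qquad S_{x_i}=\{b_1,\dots,b_4,x_1,x_2,x_3\}.
$$

\begin{prop}\label{p-ideals}
For every $z\in Z$,
$$
   C_+=U_zC\oplus\bigoplus_{z'\in S_z}z'C .
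$$
Each $U_{x_i}C$ is a free right module on four generators of degree $1$.
\end{prop}

\begin{proof}
For $z=a_j$ and $z=b_j$ the space $U_z$ is spanned by the letters outside $S_z$, so (\ref{ideals}) applies directly.

The space $U_{x_i}$ has a basis $u_1,\dots,u_4$ with $u_j-a_j\in\la x_2,x_3\ra$. The projection of
$\sum_ju_jf_j$ to the summand $\bigoplus_ja_jC$ of $C_+$ is $\sum_ja_jf_j$. Since this summand is free on $a_1,\dots,a_4$,
the composition
$$
   U_{x_i}\otimes C\to C_+\to\bigoplus_ja_jC
$$
is bijective. Both assertions follow.
\end{proof}

Applying the proposition repeatedly, we see that the words $z_1z_2\cdots z_n$ with $z_{i+1}\in S_{z_i}$ form a basis of $C$.
Hence $\gr C$ is the monomial algebra with the relations $zz'$, where $z'\notin S_z$.

\begin{cor}\label{c-C}
The algebra $C$ is Koszul, and $\sum_i\beta_i(C)\,t^i=1+11t+36t^2+48t^3$.
\end{cor}

\begin{proof}
We use (\ref{ideals}) throughout. The modules $a_jC$ are free. By Proposition~\ref{p-ideals}, each $x_iC$ has a linear resolution with ranks $1,4$.
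The ideal $U_{b_j}C$ is the direct sum of three modules $a_iC$ and the three modules $x_iC$.
Therefore $b_jC$ has a linear resolution with ranks $1,6,12$. It follows that $C_+$ has a linear resolution, and
$$
   \sum_i\beta_i(C)\,t^i=1+4t+3t(1+4t)+4t(1+6t+12t^2). \qedhere
$$
\end{proof}

\subsection{Multiplication by $U$ and $W$}

The next proposition is the main step. Part (c) is where the lower terms of the relations are used:
the leading parts of $U_{x_1},U_{x_2},U_{x_3}$ coincide, so Lemma~\ref{l-lin}(c) has no analogue for $\gr C$.

\begin{prop}\label{p-inj}
The following multiplication maps are injective:
$$
   \text{\rm(a)}\ \ C\otimes W\to C,\qquad
   \text{\rm(b)}\ \ U\otimes C\to C,\qquad
   \text{\rm(c)}\ \ U\otimes L\to L .
$$
\end{prop}

\begin{proof}
(a) Put $N^z=C/U_zC$. We show by induction on $n$ that the map
$$
   N^z_n\otimes W\to N^z_{n+1}
$$
is injective for all $z\in Z$. For $n=0$ this is Lemma~\ref{l-lin}(a). By Proposition~\ref{p-ideals} and (\ref{ideals}),
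there is an isomorphism of right modules
$$
   N^z_{\ge1}\simeq\bigoplus_{z'\in S_z}N^{z'}(-1).
$$
So for $n\ge1$ our map is a direct sum of maps of the same kind in degree $n-1$. This completes the induction.
Since $N^{a_1}=C$, part (a) follows.

(b), (c) Let $M$ be $C$ or $L$. Suppose that
$$
   a_1f_1+\dots+a_4f_4+sf=0,\qquad f_1,\dots,f_4,f\in M_n .
$$
We must show that all five elements vanish. If $n=0$, this says that $U$ embeds in $M_1$, which is $V$ or $V/W$.
That is true by Lemma~\ref{l-lin}(b).

Let $n\ge1$. The element $s$ is the sum of all the letters $b_j$ and $x_i$. Hence Lemma~\ref{l-first} gives $f_1=\dots=f_4=0$ and
\begin{equation}\label{f}
   f\in U_{b_j}M_{n-1}\quad(1\le j\le4),\qquad f\in U_{x_i}M_{n-1}\quad(1\le i\le3).
\end{equation}
If $n=1$, then $f$ lies in the images of all three spaces $U_{x_i}$ in $M_1$, and $f=0$ by Lemma~\ref{l-lin}(c).

If $n\ge2$, then Lemma~\ref{l-first} gives the decomposition $M_n=\bigoplus_zzM_{n-1}$.
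Since $f\in U_{x_1}M_{n-1}=\bigoplus_ja_jM_{n-1}$, only the components of $f$ in the summands $a_jM_{n-1}$ can be nonzero.
But $U_{b_j}$ is spanned by letters other than $a_j$, so (\ref{f}) shows that the component in $a_jM_{n-1}$ vanishes for each $j$.
Thus $f=0$.
\end{proof}

\subsection{The algebra $A$ is Koszul}

\begin{proof}[Proof of Theorem~\ref{main}]
The algebra $A$ is a quotient of the free product
$$
   C*k\la y_1,\dots,y_4\ra=\bigoplus_{r\ge0}C\otimes(Y\otimes C)^{\otimes r},
$$
and the relations $YU$ and $WY$ are homogeneous with respect to $r$. Put $R=C/UC$ and $T=C/(UC+CW)$. Then
\begin{equation}\label{dec}
   A=C\oplus J,\qquad J=\bigoplus_{r\ge1}L\otimes Y\otimes(T\otimes Y)^{\otimes(r-1)}\otimes R,
\end{equation}
where $J$ is the two-sided ideal generated by $Y$. We draw two conclusions.

First, $A/UA$ is obtained from (\ref{dec}) by replacing $C$ with $R$ and the factor $L$ with $T$.
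Therefore multiplication gives an isomorphism
$$
   L\otimes Y\otimes(A/UA)\simeq J .
$$
Second, as a left $C$-module, $A$ is the direct sum of $C$ and shifted copies of $L$.
By parts (b) and (c) of Proposition~\ref{p-inj}, the map $U\otimes A\to A$ is injective.

Together these give an exact sequence of $C$--$A$-bimodules
$$
   0\to L\otimes Y\otimes U\otimes A\to L\otimes Y\otimes A\to A\to C\to0 .
$$
It is a minimal free resolution of the right $A$-module $C=A/J$. Hence, as left $C$-modules,
$$
   \Tor_0^A(C,k)=k,\qquad \Tor_1^A(C,k)=L\otimes Y,\qquad \Tor_2^A(C,k)=L\otimes Y\otimes U,
$$
and the higher groups vanish.

Now consider the change of rings spectral sequence \cite[Chapter~XVI, \S5]{ce} for the surjection $A\to C$:
$$
   E^2_{pq}=\Tor^C_p\big(k,\Tor_q^A(C,k)\big)\Longrightarrow\Tor^A_{p+q}(k,k).
$$
By Proposition~\ref{p-inj}(a), the sequence $0\to C\otimes W\to C\to L\to0$ is a minimal free resolution of $L$.
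So the nonzero terms of $E^2$ are $E^2_{p,0}=\Tor_p^C(k,k)$ and
$$
   E^2_{0,1}=Y,\qquad E^2_{1,1}=W\otimes Y,\qquad E^2_{0,2}=Y\otimes U,\qquad E^2_{1,2}=W\otimes Y\otimes U .
$$
Each $E^2_{pq}$ is concentrated in internal degree $p+q$; for $q=0$ this is Corollary~\ref{c-C}.
The differentials preserve the internal degree and lower $p+q$, so they vanish. Thus $A$ is Koszul, and
\begin{align*}
   \sum_i\beta_i(A)\,t^i&=1+11t+36t^2+48t^3+4t(1+5t)^2\\
   &=1+15t+76t^2+148t^3 .
\end{align*}
In particular, $A$ has global dimension $3$.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Corollary~\ref{c-d}]
Write $d=3q+r$ with $0\le r\le2$. Take the tensor product of $q$ copies of $A$ and $r$ copies of the free algebra on five generators.
By the K\"unneth formula it is Koszul, and
$$
   \sum_i\beta_it^i=(1+15t+76t^2+148t^3)^q(1+5t)^r .
$$
This polynomial has degree $d$. Since $(1+5t)^3=1+15t+75t^2+125t^3$, it is congruent to $(1+5t)^d+qt^2$ modulo $t^3$. Therefore
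$$
   \beta_1=5d,\qquad \beta_2=25\binom d2+q=\frac{d-1}{2d}\,\beta_1^2+q .
$$
For $d=1$ the inequality (\ref{turan}) is trivial, and for $d=2$ it is Weigel's result.
\end{proof}

The following lemma is known (compare Janson~\cite{ja}). We include the short proof.

\begin{lemma}\label{l-block}
If a two-block factor $(\xi_i)$ with values in $\{0,1\}$ satisfies $\mathbb P(\xi_1=\dots=\xi_d=1)=0$, then
$\mathbb P(\xi_1=1)\le\frac{d-1}{2d}$. Consequently, (\ref{turan}) holds for every algebra of global dimension $d$ with a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
Let $\xi_i=f(u_i,u_{i+1})$. Define $H(u)$ as the largest $m\in\{0,\dots,d\}$ for which the event $\xi_1=\dots=\xi_m=1$ has positive probability when $u_1$ is set equal to $u$.
By the hypothesis, $H(u_1)\le d-1$ almost surely. If $H(u)\le d-1$, then the set of $v$ with $f(u,v)=1$ and $H(v)\ge H(u)$ has measure zero,
since otherwise $H(u)$ would be larger. Putting $p_m=\mathbb P(H(u_1)=m)$, we get
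$$
   \mathbb P(\xi_1=1)\le\mathbb P\big(H(u_1)>H(u_2)\big)=\frac12\Big(1-\sum_{m=0}^{d-1}p_m^2\Big)\le\frac{d-1}{2d}.
$$

An algebra with a quadratic Gr\"obner basis is Koszul, and it has the same numbers $\beta_i$ as the algebra defined by the leading
monomials \cite[Chapter~4]{pp}. For this monomial algebra, $\beta_{m+1}$ counts the words of length $m+1$ in which every two adjacent letters form a relation.
Let the $u_i$ be uniformly random letters, and let $f(u,v)=1$ when $uv$ is a relation and $f(u,v)=0$ otherwise.
The resulting two-block factor satisfies (\ref{process}), and the first assertion applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-block}]
By (\ref{process}), the sequence attached to $A$ has $\mathbb P(\xi_1=\xi_2=\xi_3=1)=0$ and $\mathbb P(\xi_1=1)=76/225>1/3$.
By Lemma~\ref{l-block} it is not a two-block factor.
A Koszul algebra with Hilbert series $A(Nt)$ has $\beta_i=N^i\beta_i(A)$ for all $i$. So it has global dimension $3$ and violates (\ref{turan}),
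and by the same lemma it has no quadratic Gr\"obner basis.
\end{proof}

\section{Addition}

Weigel's question is posed for arbitrary Koszul algebras, and Corollary~\ref{c-d} settles it in that form.
Our examples have zero divisors, so they are not enveloping algebras of Lie algebras.
The restriction of the question to Koszul Lie algebras, considered in~\cite{bl}, is not decided here.
We also do not know the best constant that can replace $\frac{d-1}{2d}$ in (\ref{turan}) for $d\ge3$,
or whether a Koszul algebra of finite global dimension can have $\beta_2>\beta_1^2/2$.

\begin{thebibliography}{AGKV}

\bibitem[AGKV]{agkv} J.~Aaronson, D.~Gilat, M.~Keane, V.~de Valk,
\emph{An algebraic construction of a class of one-dependent processes}, Ann. Probab. \textbf{17} (1989), 128--143.

\bibitem[Bl]{bl} S.~Blumer, \emph{Koszul Lie algebras and their subalgebras}, arXiv:2412.08295.

\bibitem[CE]{ce} H.~Cartan, S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

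\bibitem[IS]{is} N.~Iyudu, S.~Shkarin, \emph{Two problems from the Polishchuk and Positselski book on quadratic algebras},
J. Noncommut. Geom. \textbf{12} (2018), 255--278.

\bibitem[Ja]{ja} S.~Janson, \emph{Runs in $m$-dependent sequences}, Ann. Probab. \textbf{12} (1984), 805--818.

\bibitem[Pi]{pi} D.~Piontkovski, \emph{Algebras associated to pseudo-roots of noncommutative polynomials are Koszul},
arXiv preprint, May 2004.

\bibitem[PP]{pp} A.~Polishchuk, L.~Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37},
Amer. Math. Soc., 2005.

\bibitem[We]{we} T.~Weigel, \emph{Graded Lie algebras of type FP}, Israel J. Math. \textbf{205} (2015), 185--209;
the numbering follows arXiv:1305.6118.

\end{thebibliography}

\end{document}
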